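\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\K}{{\bf K}}
\newcommand{\fp}{{\bf F}_p}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\PSS}{{\rm PSS}}
\newcommand{\SSP}{{\rm SSP}}

\title{Hyperbolic Pseudo-Rotations and the Generic Conley Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using the integral Hamiltonian Floer theory of Bai and Xu, we study Hamiltonian diffeomorphisms with finitely many periodic points, all of them hyperbolic. We show that such a map forces the Floer ring of the manifold to be semisimple in every characteristic, and to be a product of copies of the Novikov field if its actions are generic. We deduce the $C^\infty$-generic Conley conjecture for every closed symplectic manifold which is not simply connected, and for every one which is not geometrically rationally connected. No semipositivity or rationality is assumed. The conjecture is reduced to manifolds whose Floer ring splits completely in all characteristics; we do not exclude this last case.
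\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On many closed symplectic manifolds every Hamiltonian diffeomorphism has infinitely many periodic points; this is the Conley conjecture (see \cite{GG_survey}). An irrational rotation of $S^2$ shows that there are exceptions, but the exceptional maps are expected to be unstable. The {\it generic Conley conjecture} of Ginzburg and G\"urel \cite{GG_generic} predicts that on {\it every} closed symplectic manifold, a $C^\infty$-generic Hamiltonian diffeomorphism has infinitely many periodic points.

By the Birkhoff--Lewis--Moser theorem \cite{Moser}, the difficulty lies in maps with finitely many periodic points, all hyperbolic. Ginzburg--G\"urel \cite{GG_generic} and Sugimoto \cite{Sugimoto} excluded them by index arguments unless the dimension is divisible by four, the odd rational cohomology vanishes, and the minimal Chern number is one. Recently Bai and Xu \cite{BX} built Floer theory over ${\mb Z}$, with its ${\mb Z}/p$-equivariant operations, on all closed symplectic manifolds, using the perturbation scheme of Fukaya--Ono \cite{FO}. With this package, Bai--Shelukhin--Wilkins--Xu \cite[Section 1.2.2]{BSWX} proved the conjecture when the integral cohomology has torsion, and when a suitable class above the middle degree has undeformed quantum Steenrod power. The latter case includes the manifolds that are not geometrically uniruled.

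The purpose of this paper is to show that these hypothetical maps constrain the whole multiplicative structure of Floer cohomology. The results are of two kinds: obstructions to such maps (Theorems \ref{thmA}--\ref{thmC}), and the resulting cases of the conjecture (Theorem \ref{thmD}).

\subsection{Main results on hyperbolic pseudo-rotations}

Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2n>0$. For $H\in{\mc H}:=C^\infty(S^1\times X)$, let $\phi_H$ be the time-one map and $H^{\natural k}(t,x)=kH(kt,x)$ the $k$-th iteration. We call $H$ {\bf strongly nondegenerate} if all $H^{\natural k}$ are nondegenerate. A {\bf contractible periodic point} of $H$ is the initial point of a contractible $1$-periodic orbit of some $H^{\natural k}$. It is {\bf hyperbolic} if the differential of $\phi_H^k$ at that point has no eigenvalue of modulus one.

\begin{defn}
A {\bf hyperbolic pseudo-rotation} is a strongly nondegenerate $H$ which has finitely many contractible periodic points, all of them hyperbolic.
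\end{defn}

Let $\Gamma=\omega(\pi_2(X))\subset{\mb R}$. For a commutative ring $R$, put
\[
\Lambda_R=\Big\{\sum_i c_iT^{\lambda_i}\ \Big|\ c_i\in R,\ \lambda_i\in\Gamma,\ \lambda_i\to+\infty\Big\}.
\]
For a prime field $\K$ (that is, $\fp$ or ${\mb Q}$), let $QH(X;\K)$ be the Floer cohomology of \cite{BX} with coefficients in the field $\Lambda_\K$, equipped with the pair-of-pants product. We call it the {\bf Floer ring}.

\begin{thma}[Semisimplicity]\label{thmA}
If $X$ admits a hyperbolic pseudo-rotation, then for every prime field $\K$ the ring $QH(X;\K)$ has no nonzero nilpotent element. In particular, it is semisimple.
\end{thma}

We call $H$ {\bf nonresonant} if no two distinct contractible $1$-periodic orbits of $H$ have actions differing by an element of ${\mb Q}\Gamma$. This does not depend on cappings.

\begin{thma}[Splitting]\label{thmB}
If $X$ admits a nonresonant hyperbolic pseudo-rotation, then for every prime field $\K$ there is an isomorphism of algebras $QH(X;\K)\cong\Lambda_\K\times\cdots\times\Lambda_\K$.
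\end{thma}

We say that $X$ is {\bf geometrically rationally connected} if, for every $\omega$-compatible almost complex structure $J$, any two points of $X$ lie on a connected finite union of $J$-holomorphic spheres.

\begin{thma}[Rational connectedness]\label{thmC}
If $X$ admits a hyperbolic pseudo-rotation, then $X$ is simply connected and geometrically rationally connected.
\end{thma}

\subsection{Main results on the generic Conley conjecture}

We say that {\bf the generic Conley conjecture holds for $X$} if the Hamiltonians with infinitely many contractible periodic points form a residual subset of ${\mc H}$.

\begin{thma}[Generic Conley conjecture]\label{thmD}
The generic Conley conjecture holds for $X$ under each of the following assumptions.
\begin{enumerate}
\item $X$ is not simply connected.
\item $X$ is not geometrically rationally connected.
\item For some prime field $\K$, the algebra $QH(X;\K)$ is not a product of copies of $\Lambda_\K$.
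\item For some prime $p$ and some nonzero $v\in H^*(X;\fp)$, the quantum Steenrod power $QSt_p(v)$ has zero constant term in the equivariant parameters.
\end{enumerate}
In each case, the maps with infinitely many periodic points also form a $C^\infty$-residual subset of ${\rm Ham}(X,\omega)$.
\end{thma}

Item (4) contains the Steenrod criterion of \cite{BSWX}, and removes both its restriction on the degree of $v$ and its condition on the nonconstant terms. Item (2) replaces ``not uniruled'' by ``not rationally connected.''

\begin{cor}\label{cor_kahler}
The generic Conley conjecture holds for every compact K\"ahler manifold which is not rationally connected, with any K\"ahler form. It also holds for $Y\times Z$ whenever $Y$ is not geometrically rationally connected and $Z$ is an arbitrary closed symplectic manifold.
\end{cor}

\begin{proof}
A compact K\"ahler manifold in which any two points are joined by a chain of rational curves is projective and rationally connected \cite{Campana, KMM}. For $Y\times Z$, use a product almost complex structure and project to $Y$. In both cases Theorem \ref{thmD}(2) applies.
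\end{proof}

\begin{example}
Let $S$ be a K3 surface and $B$ the one-point blow-up of $\mb{CP}^2$. Corollary \ref{cor_kahler} applies to $S\times B^m$ for all $m\geq1$ and all K\"ahler forms. These manifolds are uniruled and not semipositive. They have dimension divisible by four, minimal Chern number one, and torsion-free even cohomology.
\end{example}

\begin{rem}[What is not proved]
Theorem \ref{thmD} does not settle the conjecture in full. A counterexample would have to be simply connected and geometrically rationally connected, with a Floer ring that splits completely over every prime field. We know no such manifold, but we do not prove that there is none. Also, the Floer ring is defined by the integer counts of \cite{BX} and is not known in general to agree with the usual quantum cohomology. The statements of Theorem \ref{thmC} and of Theorem \ref{thmD}(1), (2) do not involve this ring.
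\end{rem}

\subsection{The method}

The equivariant pair-of-pants product compares the Floer cohomology of $H$ with the equivariant Floer cohomology of $H^{\natural p}$. Its leading term is diagonal, with entries that are powers of the equivariant parameter $u$. For hyperbolic orbits all these powers are equal; this observation is also the basis of the criterion in \cite{BSWX}.

Instead of following a single class, we conjugate the multiplication operators $L_a$ by this map. The common power of $u$ then cancels, and we obtain an exact identity of operator norms,
\[
\|L_{a^p}\|_{H^{\natural p}}=\|L_a\|_H^p .
\]
On the other hand, the norm of multiplication by a fixed class is bounded independently of the Hamiltonian. Iterating, we find that the norm of $L_a$ equals its spectral radius. All four theorems follow from this.

Several ideas come from earlier work. The equivariant product is due to Seidel \cite{Seidel} and Shelukhin--Zhao \cite{SZ}. The module action in Section \ref{sec_module} is a Floer version of the operators of Seidel--Wilkins \cite{SW}, and its multiplicativity is a form of the Cartan relations of \cite{Wilkins, SW}. Playing a scaling law under $p$-th iteration against a uniform bound is the strategy of Shelukhin \cite{Shelukhin}, who assumes semisimplicity rather than deduces it. Destroying resonances between actions by a perturbation goes back to Rademacher \cite{Rademacher} and to \cite{GG_generic}.

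\subsection{Structure of the paper}

Section \ref{sec_package} states the results we quote from \cite{BX}. Section \ref{sec_module} applies their construction to one further family of domains; this is the only foundational statement that is not quoted. Sections \ref{sec_frobenius}--\ref{sec_generic} prove the main theorems.

\section{The Integral Floer Package}\label{sec_package}

\subsection{Norms}

For a field $F$, the field $\Lambda_F$ is complete for the nonarchimedean absolute value with $|T^\lambda|=e^{-\lambda}$ and $|c|=1$ for $c\in F^\times$. Given real numbers $\lambda_1,\dots,\lambda_r$, we norm $\Lambda_F^r$ by $\|c\|=\max_i|c_i|e^{-\lambda_i}$. The operator norm of a matrix $B$ is then
\begin{equation}\label{opnorm}
\|B\|=\max_{i,j}|B_{ij}|\,e^{\lambda_j-\lambda_i}.
\end{equation}
If $\det(t-B)=t^r+c_1t^{r-1}+\dots+c_r$, the {\bf spectral radius} of $B$ is $\rho(B)=\max_j|c_j|^{1/j}$.

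\begin{lemma}\label{lemma_radius}
One has $\rho(B)\le\|B\|$ and $\limsup_N\|B^N\|^{1/N}\le\rho(B)$.
\end{lemma}

\begin{proof}
In each term of a principal $j\times j$ minor, the weights in \eqref{opnorm} cancel. Hence $|c_j|\le\|B\|^j$. By Cayley--Hamilton, $B^N=-\sum_jc_jB^{N-j}$ for $N\ge r$. So $B^r=0$ if $\rho(B)=0$. Otherwise the sequence $\|B^N\|\rho(B)^{-N}$ is bounded, by induction on $N$.
\end{proof}

\subsection{The Floer ring}

We use the cohomological conventions of \cite[Part 4]{BX}. The differential increases the action ${\mc A}_H$, and a capped orbit $x$ has degree $|x|=n-{\rm CZ}(x)$. The complexes of \cite{BX} are ${\mb Z}$-graded by capped orbits, and the operations below have degree zero. We change coefficients to $\Lambda_R$ by $T^A\mapsto T^{\omega(A)}$, which retains a ${\mb Z}/2$-grading.

After choosing cappings, the contractible orbits $x_i$ of $H$ form a basis of $CF(H)$. We use the norm $\|\cdot\|_H$ with weights $\lambda_i={\mc A}_H(x_i)$. Call a nondegenerate $H$ {\bf even} if all its contractible orbits have even degree. The differential then vanishes.

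\begin{thm}[{\cite[Theorems A--C, E, F, K, L]{BX}}]\label{thm_ring}
\hfill
\begin{enumerate}
\item For nondegenerate $H$ there is a complex $CF(H)$, free over $\Lambda_{\mb Z}$ on the contractible orbits. Complexes and operations over $\K$ are obtained from those over ${\mb Z}$ by extension of scalars. Continuation maps identify all the cohomologies with $QH(X;\K)$.
\item There are graded isomorphisms $\PSS:H^*(X;\Lambda_\K)\to QH(X;\K)$ and $\SSP:QH(X;\K)\to H^*(X;\Lambda_\K)$.
\item The pair-of-pants product makes $QH(X;\K)$ a unital associative algebra.
\item For even $H$, the norm $\|\cdot\|_H$ on $QH(X;\K)$ is independent of auxiliary choices. Moreover, there is a constant $C_H$ such that for every even Hamiltonian $H'$,
\begin{equation}\label{uniform}
\|ab\|_{H'}\le C_H\,\|a\|_H\,\|b\|_{H'}.
\end{equation}
\end{enumerate}
\end{thm}

To see that (4) is a case of \cite[Theorem L]{BX}, note that $\log\|a\|_H$ is the spectral invariant $c_H(a)$ in the conventions of that theorem. For normalized Hamiltonians, the triangle inequality and Lipschitz continuity give
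\[
c_{H'}(ab)\le c_H(a)+c_{\ov H\natural H'}(b)\le c_H(a)+c_{H'}(b)+\|H\|_{\rm Hofer}.
\]
Applied to orbits $a$ and $b$, this bounds the structure constants, and the bound survives our change of coefficients.

We also use that a genus zero Floer domain with several inputs and one output induces the iterated product on cohomology \cite[Section 13.2]{BX}.

\subsection{The equivariant pair-of-pants product}

Fix a prime $p$, put $G={\mb Z}/p$, and work over $\fp$. Let ${\mb E}$ be the Morse flow category of \cite[Section 22]{BX}. Its objects $w_j^s$, with $j\in{\mb Z}$ and $s\in G$, have degree $j$ and are freely permuted by $G$. Its complex $C({\mb E})$ is the standard complete resolution of $\fp$. A shift symmetry defines the equivariant parameter $u$, of degree $2$ for odd $p$ and of degree $1$ for $p=2$. Put
\[
{\mb K}=\Lambda_{\fp(\!(u)\!)},\qquad {\bf w}=\sum_{s\in G}w_0^s .
\]
Note that $|u|=1$ in ${\mb K}$.

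Let $H^{\natural p}$ be nondegenerate. Coupling its Floer flow category with ${\mb E}$ gives a flow category ${\mb F}^G$ with a free $G$-action. The associated complex $\wt C(H)$ over ${\mb K}$ has generators $y\otimes w_j^s$, where $y$ is an orbit of $H^{\natural p}$. Its invariant part $CF_G(H^{\natural p})$ is the equivariant Floer complex. Write
\[
\ov y=\sum_{g\in G}g(y\otimes w_0^0).
\]
For $p=2$ these elements form a ${\mb K}$-basis. For odd $p$ one adds the analogous sums built from $w_1^0$ \cite[Section 27.2]{BX}.

Let $\Sigma^P$ be the $p$-fold cyclic cover of the cylinder branched over one point, with $p$ inputs and one output. We equip it with the pullback of the Floer datum $H\,dt$. Write $x^{(p)}$ for the $p$-th iterate of a capped orbit $x$.

\begin{thm}[{\cite[Theorem J and Lemma 27.11]{BX}}]\label{thm_pants}
The domain $\Sigma^P$ defines a $G$-equivariant chain map $P:CF(H)^{\otimes p}\otimes C({\mb E})\to\wt C(H)$ with the following properties.
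\begin{enumerate}
\item On the $G$-invariant parts, $P$ is a quasi-isomorphism.
\item $P=P_{\rm loc}+P_{\rm big}$, where $P_{\rm big}$ increases the action by a fixed positive amount. For each capped orbit $x$, the map $P_{\rm loc}$ sends the invariant elements supported on $x^{\otimes p}$ isomorphically onto those supported on $x^{(p)}$.
\end{enumerate}
\end{thm}

Every equivariant map and homotopy in \cite{BX} counts pairs consisting of a Floer solution and a flow line of ${\mb E}$. A nonconstant flow line raises $j$. So $w_j^s$ is sent to itself and to objects $w_{j'}^{s'}$ with $j'>j$. The component from $w_0^0$ to $w_0^0$ is the ordinary count on the same domain (see \cite[Section 25.3]{BX}). We call it the {\bf constant term}. The constant term of a composition is the composition of the constant terms.

\begin{thm}[{\cite[Theorems H and J(4), Section 24]{BX}}]\label{thm_qst}
Fix a compatible $J$ and a Morse--Smale pair on $X$. The operation $QSt_p$ is induced by a chain map counting $J$-holomorphic stable maps from a sphere with $p+1$ marked points, with Morse constraints, together with flow lines of ${\mb E}$. The class $QSt_p(v)$ is the image of $P(\PSS(v)^{\otimes p}\otimes{\bf w})$ under the equivariant SSP map, and this identity holds without inverting $u$.
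\end{thm}

\section{The Equivariant Module Action}\label{sec_module}

\begin{prop}\label{prop_module}
Let $H^{\natural p}$ be nondegenerate. One can choose a pair-of-pants chain map $\mu:CF(H)\otimes CF(H)\to CF(H)$, a map $P$ as in Theorem \ref{thm_pants}, and a ${\mb K}$-linear $G$-equivariant chain map
\[
Q:CF(H)^{\otimes p}\otimes\wt C(H)\to\wt C(H)
\]
satisfying the following conditions.
\begin{enumerate}
\item $Q$ sends $w_j^s$ to itself and to objects $w_{j'}^{s'}$ with $j'>j$. Its constant term induces the product $(a_1,\dots,a_p,y)\mapsto a_1\cdots a_p\,y$ on cohomology.
\item The maps $Q\circ({\rm Id}\otimes P)$ and $P\circ(\mu^{\otimes p}\otimes{\rm Id})$, from $CF(H)^{\otimes p}\otimes CF(H)^{\otimes p}\otimes C({\mb E})$ to $\wt C(H)$, are $G$-equivariantly chain homotopic.
\end{enumerate}
\end{prop}

\begin{proof}
---{\bf The domains}--- Let $\Sigma$ be a pair of pants with negative ends $\alpha,\beta$ and one positive end. Fix a Floer datum equal to $H\,dt$ on all three ends. It defines a multimodule ${\mb X}^\mu$. Choose an embedded line $\ell:{\mb R}\to\Sigma$ from $\beta$ to the positive end, given by $\tau\mapsto(\tau,0)$ in the cylindrical coordinates at both ends.

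For $\tau\in{\mb R}$, let $\Sigma_\tau\to\Sigma$ be the cyclic cover of degree $p$ branched over $\ell(\tau)$ and the positive puncture. Give it the pulled-back Floer datum, which is $G$-invariant. It has genus zero, $2p$ negative ends with Hamiltonian $H$, and one positive end with Hamiltonian $H^{\natural p}$.

Let $\Sigma^Q\to\Sigma$ be the cyclic cover branched over the puncture $\beta$ and the positive puncture. It also has genus zero. It has $p$ ends with Hamiltonian $H$ over $\alpha$, and two $G$-invariant ends with Hamiltonian $H^{\natural p}$, one negative and one positive.

For $\tau\ll0$, the domain $\Sigma_\tau$ is obtained by gluing the output of $\Sigma^P$ to the invariant input of $\Sigma^Q$. For $\tau\gg0$, it is obtained by gluing $p$ copies of $\Sigma$ to the inputs of $\Sigma^P$. In both cases the neck length tends to infinity with $|\tau|$.

---{\bf The moduli spaces}--- Let ${\mb F}$ be the Floer flow category of $H$, and let ${\mb X}^P$ be the multimodule of \cite[Section 26.1]{BX} which defines $P$.

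Consider pairs $(f,v)$, where $f$ solves the Floer equation on $\Sigma^Q$ and $v$ is a parametrized flow line of ${\mb E}$. We compactify by sphere bubbles and breakings. At the $p$ ends over $\alpha$, the map $f$ breaks independently. At the two invariant ends, $f$ and $v$ break in a synchronized way, so that the broken pieces are morphisms of ${\mb F}^G$. This gives a multimodule ${\mb X}^Q$ over $({\mb F},\dots,{\mb F},{\mb F}^G;{\mb F}^G)$.

Next consider triples $(\tau,f,v)$, where $f$ solves the Floer equation on $\Sigma_\tau$ and $v$ is as before. Breakings are independent at the negative ends and synchronized at the positive end. As $\tau\to\pm\infty$, we also let $v$ break at the position of the stretched necks. This gives a homotopy ${\mb H}$ between the concatenations
\[
{\mb X}^P\circ{\mb X}^Q\qquad\text{and}\qquad\big(({\mb X}^\mu)^p\times\Delta^{\mb E}\big)\circ{\mb X}^P,
\]
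written from inputs to output. Here $\Delta^{\mb E}$ is the bimodule of parametrized flow lines. It induces the identity of $C({\mb E})$, since its rigid elements are constant.

The curvatures of the Floer data are uniformly bounded in $\tau$. So Gromov--Floer compactness gives the local finiteness required in \cite[Section 7]{BX}. The group $G$ acts on all these spaces by deck transformations and by its action on ${\mb E}$.

---{\bf Regularization}--- The global chart construction of \cite{BX} applies to every smooth genus zero Floer domain with one positive end, to concatenations of such domains, and to their gluing homotopies \cite[Theorems P--R and Section 19]{BX}. All our domains are of this kind. Compatible $G$-invariant integral actions exist by \cite[Sections 15.1 and 25.2]{BX}.

Coupling with ${\mb E}$ changes only the first step of that construction \cite[Section 25.2]{BX}. The spaces of nondegenerate curves in $\mb{CP}^d$ are replaced by spaces of such curves paired with flow lines $v$, compactified by the synchronization rule above. Since $v$ does not enter the Floer equation and ${\mb E}$ is Morse--Smale, these are again manifolds with corners. The thickenings, group reductions, normal complex structures and smoothings are built over them by the same inductions.

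No new kind of boundary stratum occurs. The two synchronized ends of ${\mb X}^Q$ are those of the equivariant continuation bimodule \cite[Section 25.2]{BX}. Its other $p$ ends are those of ${\mb X}^P$ \cite[Section 26.1]{BX}. The two ends of ${\mb H}$ are a gluing along a synchronized end and a simultaneous gluing of $p$ equal pieces together with $\Delta^{\mb E}$. Both are treated in \cite[Section 26.2]{BX}.

We use the same lift on all $p$ copies of ${\mb X}^\mu$. Since $G$ acts freely on the objects of ${\mb F}^G$, it freely permutes the moduli spaces of ${\mb X}^Q$ and of ${\mb H}$. At each inductive step we therefore make the choices for one space in each orbit and transport them. The result is an equivariant lift of ${\mb X}^Q$ and of ${\mb H}$ to normally complex derived orbifolds.

---{\bf Counting}--- By \cite[Theorem N and Section 8.3]{BX}, these lifts admit compatible equivariant FOP perturbations, given by products on the concatenations. By \cite[Section 7]{BX}, ${\mb X}^Q$ then defines the chain map $Q$, and ${\mb H}$ defines the homotopy in (2).

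The first claim of (1) holds because nonconstant flow lines raise $j$. When $v$ is the constant line at $w_0^0$, the moduli spaces and their lifts are those of the ordinary multimodule of $\Sigma^Q$. This multimodule induces the iterated product.
\end{proof}

\section{The Frobenius Identity---Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sec_frobenius}

In this section $H$ is a hyperbolic pseudo-rotation. Then so is every $H^{\natural k}$. For a capped hyperbolic orbit, ${\rm CZ}(x^{(k)})=k\,{\rm CZ}(x)$ \cite{SalZ}.

\subsection{The orbits}

The following index argument is that of \cite{GG_generic, Sugimoto}.

\begin{lemma}\label{lemma_orbits}
Let $r$ be the number of contractible periodic points of $H$. Then $n$ is even, and for every prime field $\K$ the space $H^*(X;\K)$ has dimension $r$ and lies in even degrees. Moreover, $H$ has exactly $r$ contractible $1$-periodic orbits $x_1,\dots,x_r$. Each $H^{\natural k}$ is even, and its contractible orbits are $x_1^{(k)},\dots,x_r^{(k)}$.
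\end{lemma}

\begin{proof}
Choose $N$ such that all $r$ points lie on contractible orbits of $H^{\natural N}$. All contractible orbits of $H^{\natural 2N}$ then have even Conley--Zehnder index, hence degree congruent to $n$ modulo $2$. So the differential vanishes, and $H^*(X;\K)$ has dimension $r$ and parity $n$. Since $H^0(X;\K)\neq0$, the number $n$ is even.

For any $k$, the complex $CF(H^{\natural k})$ has at most $r$ generators, while its cohomology is even and of dimension $r$. So it has exactly $r$ generators, all even. The case $k=1$ shows that they are iterates of orbits of $H$.
\end{proof}

Fix cappings and put $\lambda_i={\mc A}_H(x_i)$, so that $x_i^{(k)}$ has action $k\lambda_i$. For $a\in QH(X;\K)$, let $L_a$ be left multiplication by $a$. Let $\|L_a\|_{H^{\natural k}}$ be its operator norm with respect to $\|\cdot\|_{H^{\natural k}}$.

\subsection{The Frobenius identity}

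Let $\K=\fp$. Let $W\subset CF_G(H^{\natural p})$ be the ${\mb K}$-span of the elements $\ov y_i$, where $y_i=x_i^{(p)}$. This is the even part if $p$ is odd, and the whole complex if $p=2$. We norm $W$ with the weights $p\lambda_i$. For $b\in CF(H)$, put
\[
St(b)=P(b^{\otimes p}\otimes{\bf w})\in W.
\]

\begin{lemma}\label{lemma_S}
\hfill
\begin{enumerate}
\item The differential of $CF_G(H^{\natural p})$ vanishes.
\item $St(\sum_ic_ix_i)=\sum_ic_i^p\,St(x_i)$ for $c_i\in\Lambda_{\fp}$.
\item The matrix $S$ defined by $St(x_j)=\sum_iS_{ij}\ov y_i$ has the form
\[
S=u^m(D+S'),\qquad\|S'\|<1,
\]
where $m$ is an integer and $D$ is a diagonal matrix with entries in $\fp^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H$ is even, $CF(H)^{\otimes p}$ is a permutation module with zero differential. It is the sum of the trivial modules spanned by the $x_i^{\otimes p}$ and a free module. The free module has zero Tate cohomology. So the invariant part of $CF(H)^{\otimes p}\otimes C({\mb E})$ has cohomology of dimension $2r$ over ${\mb K}$ for odd $p$, and of dimension $r$ for $p=2$. By Lemma \ref{lemma_orbits}, this equals the dimension of $CF_G(H^{\natural p})$. Now Theorem \ref{thm_pants}(1) gives (1).

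The difference $(\sum c_ix_i)^{\otimes p}-\sum c_i^px_i^{\otimes p}$ is an invariant element of the free summand. Its tensor product with ${\bf w}$ is therefore exact. By (1), $P$ kills it, which proves (2).

By Theorem \ref{thm_pants}(2), $P_{\rm loc}(x_i^{\otimes p}\otimes{\bf w})$ is a nonzero element supported on $y_i$. It is homogeneous of degree $p|x_i|$, and
\[
p|x_i|-|y_i|=p\big(n-{\rm CZ}(x_i)\big)-\big(n-p\,{\rm CZ}(x_i)\big)=(p-1)n.
\]
Hence it equals $d_iu^m\ov y_i$, where $d_i\in\fp^\times$ and $m\deg u=(p-1)n$. The exponent $m$ is independent of $i$. The contribution of $P_{\rm big}$ has operator norm less than $1$. This proves (3).
\end{proof}

\begin{prop}[Frobenius identity]\label{prop_frobenius}
For every $a\in QH(X;\fp)$,
\[
\|L_{a^p}\|_{H^{\natural p}}=\|L_a\|_H^p .
\]
\end{prop}

\begin{proof}
We may assume $a\neq0$. Identify $QH(X;\fp)$ with $CF(H)$. Let $L$ be the matrix of $L_a=\mu(a,\cdot)$ in the basis $x_i$, and let $L^{(p)}=(L_{ij}^p)$. By \eqref{opnorm}, the norm of $L^{(p)}$ for the weights $p\lambda_i$ is $\|L_a\|_H^p$, which is nonzero.

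The element $a^{\otimes p}$ is an even $G$-invariant cocycle. So $Q_a:=Q(a^{\otimes p}\otimes\cdot\,)$ is a ${\mb K}$-linear endomorphism of $W$. Evaluate the homotopy of Proposition \ref{prop_module}(2) on the invariant cocycle $a^{\otimes p}\otimes x_j^{\otimes p}\otimes{\bf w}$. By Lemma \ref{lemma_S}(1), this gives $Q_a\,St(x_j)=St(ax_j)$. By Lemma \ref{lemma_S}(2), this is the matrix equation
\[
Q_aS=S\,L^{(p)}.
\]
The matrix $D+S'$ is invertible, and $\|(D+S')^{-1}-D^{-1}\|<1$. The scalar $u^m$ cancels, so $Q_a=(D+S')L^{(p)}(D+S')^{-1}$. Therefore
\begin{equation}\label{leading}
\big\|Q_a-DL^{(p)}D^{-1}\big\|<\|L_a\|_H^p=\big\|DL^{(p)}D^{-1}\big\|.
\end{equation}

Taking the coefficient of $u^0$ is a map ${\mb K}\to\Lambda_{\fp}$ which does not increase absolute values. Apply it to each matrix entry in \eqref{leading}. It fixes $DL^{(p)}D^{-1}$. It sends $(Q_a)_{ij}$ to the coefficient of $y_i\otimes w_0^0$ in $Q_a(\ov y_j)$. By Proposition \ref{prop_module}(1), only the summand $y_j\otimes w_0^0$ of $\ov y_j$ contributes to this coefficient, and the result is the $(i,j)$-entry of $L_{a^p}$ in the basis $y_i$ of $CF(H^{\natural p})$.

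Thus \eqref{leading} also holds with $L_{a^p}$ in place of $Q_a$. The ultrametric inequality gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

\begin{prop}\label{prop_radius}
For every prime field $\K$ and every $a\in QH(X;\K)$, one has $\|L_a\|_H=\rho(L_a)$.
\end{prop}

\begin{proof}
First let $\K=\fp$ and $N=p^j$. Apply Proposition \ref{prop_frobenius} successively to $H,H^{\natural p},\dots,H^{\natural p^{j-1}}$, and then use \eqref{uniform}. This gives
\[
\|L_a\|_H^N=\|L_{a^N}\|_{H^{\natural N}}\le C_H\|a^N\|_H\le C_H\,\|{\bf 1}\|_H\,\|L_a^N\|_H .
\]
Take $N$-th roots and let $j\to\infty$. By Lemma \ref{lemma_radius}, $\|L_a\|_H\le\rho(L_a)\le\|L_a\|_H$.

Now let $\K={\mb Q}$, and suppose first that $a$ is a $\Lambda_{\mb Z}$-combination of the $x_i$. The entries of $L_a$ and the coefficients of its characteristic polynomial are finitely many elements of $\Lambda_{\mb Z}$. Choose a prime $p$ which divides the leading coefficient of none of the nonzero ones. Reduction modulo $p$ preserves both $\|L_a\|_H$ and $\rho(L_a)$, so they are equal. Rational multiples of such elements are dense in $QH(X;{\mb Q})$, and both sides are continuous in $a$.
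\end{proof}

If $a$ is nilpotent, then $\rho(L_a)=0$. By Proposition \ref{prop_radius}, $L_a=0$, so $a=L_a{\bf 1}=0$. A finite-dimensional algebra without nonzero nilpotent elements has zero radical and is semisimple. This proves Theorem \ref{thmA}. \qed

\subsection{Proof of Theorem \ref{thmB}}

Assume $H$ is nonresonant. Write $A=QH(X;\K)$, and give it the complete submultiplicative norm $a\mapsto\|L_a\|_H$.

Let $a\neq0$. By Proposition \ref{prop_radius}, $\log\|L_a\|_H=\log\rho(L_a)\in{\mb Q}\Gamma$. A nonzero off-diagonal term in \eqref{opnorm} has logarithm in $\lambda_j-\lambda_i+\Gamma$, and this set is disjoint from ${\mb Q}\Gamma$. So all off-diagonal terms are strictly smaller than $\|L_a\|_H$. Consequently the linear map
\[
A\to\Lambda_\K^r,\qquad a\mapsto\big((L_a)_{11},\dots,(L_a)_{rr}\big)
\]
is an isometry for the maximum norm. It is bijective, since $\dim A=r$.

Let $E_i$ be the $i$-th diagonal matrix unit. We obtain $b_i\in A$ with $\|L_{b_i}-E_i\|<1$. Then $b_i$ has norm $1$, and $b_i^2-b_i$ has norm less than $1$. For any $b\in A$, the element $b'=3b^2-2b^3$ satisfies
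\[
b'-b=(b^2-b)(1-2b),\qquad b'^2-b'=(b^2-b)^2(4b^2-4b-3).
\]
So the iteration $b\mapsto b'$, started at $b_i$, converges to an idempotent $e_i$ with $\|L_{e_i}-E_i\|<1$. In particular $e_i\neq0$.

In a ring without nonzero nilpotent elements, every idempotent $e$ is central, because $ec-ece$ and $ce-ece$ square to zero for all $c$. For $i\neq j$, the product $e_ie_j$ is therefore an idempotent. Its norm is less than $1$ because $E_iE_j=0$, so it vanishes. Thus the $r$-dimensional algebra $A$ contains $r$ nonzero orthogonal idempotents, and $A=\prod_i\Lambda_\K e_i$. \qed

\section{Rational Curves---Proof of Theorem \ref{thmC}}

Suppose $X$ admits a hyperbolic pseudo-rotation. By Lemma \ref{lemma_orbits}, all cohomology classes are even.

\begin{lemma}\label{lemma_constant}
For every prime $p$ and every nonzero $v\in H^*(X;\fp)$, the constant term of $QSt_p(v)$ is nonzero.
\end{lemma}

\begin{proof}
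Take constant terms in Theorem \ref{thm_qst}. The constant term of $P$ is the $p$-fold product, and that of the equivariant SSP map is $\SSP$. So the constant term of $QSt_p(v)$ is $\SSP(\PSS(v)^p)$. This is nonzero by Theorem \ref{thm_ring}(2) and Theorem \ref{thmA}.
\end{proof}

Take $p=2$. Fix any compatible $J$ and a Morse--Smale pair on $X$, with cochain complex $CM$. The constant term of the chain map defining $QSt_2$ is a chain map
\[
{\mathfrak m}=\sum_A{\mathfrak m}_AT^A:CM\otimes CM\to CM\otimes\Lambda_{{\bf F}_2}.
\]
Here ${\mathfrak m}_A$ counts stable spheres of class $A$ with two input constraints and one output constraint. Let $o\in H^{2n}(X;{\bf F}_2)$ be the generator. By Lemma \ref{lemma_constant}, on cohomology
\begin{equation}\label{two_points}
{\mathfrak m}(o\otimes o)\neq0 .
\end{equation}

\subsection{Rational connectedness}

Suppose that two distinct points $z_0,z_1$ do not lie on a connected union of $J$-holomorphic spheres. Choose the Morse function to have local maxima at $z_0$ and $z_1$. Each of them is a cocycle representing $o$, and its input constraint is the point itself.

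All moduli spaces with inputs $z_0,z_1$ are then empty, including their boundary strata, which have the same inputs. The corresponding Kuranishi sections vanish nowhere. By the $C^0$-density of FOP perturbations, they can be perturbed without creating zeros, as in \cite[Section 13.8]{BX}. Hence ${\mathfrak m}(z_0\otimes z_1)=0$, which contradicts \eqref{two_points}. As $J$ was arbitrary, $X$ is geometrically rationally connected.

\subsection{The fundamental group}

Suppose first that $\pi=\pi_1(X)$ is infinite. Let $Y=(\wt X\times\wt X)/\pi$, where $\wt X$ is the universal cover. This is a connected noncompact covering of $X\times X$. Its points are homotopy classes of paths in $X$ with fixed endpoints.

A point of the thickened moduli space of \cite[Section 24.3]{BX} includes a continuous map to $X$ from a genus zero nodal curve. This curve is simply connected. So the evaluation map at the two inputs lifts continuously to $Y$. The lift persists under the stabilizations used for smoothing, since these are homotopy equivalences.

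Following the two input gradient rays, each element counted by ${\mathfrak m}_A$ determines a lift to $Y$ of its pair of input critical points. This lift is locally constant and compatible with breaking. Let $C_*(Y)$ be the lifted Morse chain complex, with finite chains; it computes $H_*(Y;{\bf F}_2)$. Sorting the finitely many rigid solutions by their lifts gives an element
\[
\wt{\mathfrak m}_A\in C_*(Y)\otimes CM
\]
which projects to ${\mathfrak m}_A$. Sorting the one-dimensional moduli spaces in the same way shows that $\wt{\mathfrak m}_A$ is a cycle.

The class ${\mathfrak m}_A(o\otimes o)$ is the pairing of this cycle with the pullback of $o\otimes o$ to $Y$. This pullback lies in $H^{4n}(Y;{\bf F}_2)$, which vanishes because $Y$ is connected and noncompact. So ${\mathfrak m}(o\otimes o)=0$, contradicting \eqref{two_points}.

Therefore $\pi$ is finite. If it is nontrivial, it has a subgroup of prime order $l$. Let $X'\to X$ be the corresponding finite covering. Periodic orbits on $X'$ project to periodic orbits on $X$, and contractible ones project to contractible ones. So the lifted Hamiltonian is a hyperbolic pseudo-rotation of $X'$. But $H^1(X';{\bf F}_l)\neq0$, contradicting Lemma \ref{lemma_orbits}. This proves Theorem \ref{thmC}. \qed

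\section{Generic Hamiltonians---Proof of Theorem \ref{thmD}}\label{sec_generic}

We use two classical facts. First, the strongly nondegenerate Hamiltonians form a residual subset of the Fr\'echet space ${\mc H}$ \cite{Robinson}. The second is the following form of the Birkhoff--Lewis--Moser theorem.

\begin{thm}[\cite{Moser}; see \cite{GG_generic} and {\cite[Section 3]{Sugimoto}}]\label{thm_BLM}
Suppose that $H$ has a contractible periodic point whose linearized first return map has simple eigenvalues, at least one of them on the unit circle. Then $H$ lies in the closure of an open subset of ${\mc H}$ all of whose elements have infinitely many contractible periodic points.
\end{thm}

Let $\nu(H)\in{\mb N}\cup\{\infty\}$ be the number of points which are initial points of nondegenerate contractible orbits of iterations of $H$. By the implicit function theorem, each set ${\mc U}_N=\{\nu\ge N\}$ is open in ${\mc H}$.

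\begin{prop}\label{prop_reduction}
If some ${\mc U}_N$ is not dense, then $X$ admits a nonresonant hyperbolic pseudo-rotation.
\end{prop}

\begin{proof}
By assumption, $\nu$ is bounded on a nonempty open set. The subset where it attains its maximum $r$ is open. On a smaller nonempty open set ${\mc O}$, the $r$ points counted by $\nu$ depend continuously on $H$. A strongly nondegenerate $H\in{\mc O}$ has no other contractible periodic points.

A small local perturbation multiplies a linearized return map by an arbitrary symplectic matrix near the identity. Matrices with simple eigenvalues are open and dense in the symplectic group. After shrinking ${\mc O}$, we may thus assume that all $r$ return maps have simple eigenvalues throughout ${\mc O}$.

If one of the $r$ points were not hyperbolic for some $H\in{\mc O}$, Theorem \ref{thm_BLM} would give a nonempty open subset of ${\mc O}$ whose elements have infinitely many contractible periodic points. That subset would contain a strongly nondegenerate Hamiltonian, which is impossible. So every strongly nondegenerate $H\in{\mc O}$ is a hyperbolic pseudo-rotation.

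By Lemma \ref{lemma_orbits}, after shrinking ${\mc O}$ again, the $r$ points lie on contractible $1$-periodic orbits $x_i(H)$. With continuously varying cappings, their actions $\lambda_i(H)$ are continuous on ${\mc O}$.

The graphs of these orbits in $S^1\times X$ are disjoint. Choose a function equal to $1$ near the graph of $x_i(H)$ and to $0$ near the other graphs. Adding a small multiple of it to $H$ changes $\lambda_i$ and leaves the other actions unchanged. So for $i\neq j$ and $\gamma\in{\mb Q}\Gamma$, the set $\{\lambda_i-\lambda_j\neq\gamma\}$ is open and dense in ${\mc O}$. Since ${\mb Q}\Gamma$ is countable, Baire's theorem gives a strongly nondegenerate $H\in{\mc O}$ lying in all these sets. This $H$ is a nonresonant hyperbolic pseudo-rotation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Each of the four assumptions excludes nonresonant hyperbolic pseudo-rotations. For (1) and (2) this is Theorem \ref{thmC}, for (3) it is Theorem \ref{thmB}, and for (4) it is Lemma \ref{lemma_constant}. By Proposition \ref{prop_reduction}, all the open sets ${\mc U}_N$ are dense. Their intersection is residual, and its elements have infinitely many contractible periodic points.

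Finally, the maps with at least $N$ nondegenerate periodic points form an open subset of ${\rm Ham}(X,\omega)$. This subset contains the image of the dense set ${\mc U}_N$ under the continuous surjection $H\mapsto\phi_H$, so it is dense. Intersecting over $N$ gives the last assertion.
\end{proof}

\begin{thebibliography}{BSWX}

\bibitem[BSWX]{BSWX} S. Bai, E. Shelukhin, N. Wilkins, and G. Xu, {\it Quantum Steenrod powers and Hamiltonian maps}, arXiv:2607.25960.

\bibitem[BX]{BX} S. Bai and G. Xu, {\it Integral Hamiltonian Floer theory: Foundations}, arXiv:2606.15847.

\bibitem[Ca]{Campana} F. Campana, {\it Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ecole Norm. Sup. {\bf 25} (1992); {\it Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact}, Invent. Math. {\bf 63} (1981).

\bibitem[FO]{FO} K. Fukaya and K. Ono, {\it Floer homology and Gromov--Witten invariant over integer of general symplectic manifolds---summary}, Adv. Stud. Pure Math. {\bf 31} (2001).

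\bibitem[GG1]{GG_generic} V. Ginzburg and B. G\"urel, {\it On the generic existence of periodic orbits in Hamiltonian dynamics}, J. Mod. Dyn. {\bf 3} (2009), arXiv:0908.3286.

\bibitem[GG2]{GG_survey} V. Ginzburg and B. G\"urel, {\it The Conley conjecture and beyond}, Arnold Math. J. {\bf 1} (2015), arXiv:1411.7723.

\bibitem[KMM]{KMM} J. Koll\'ar, Y. Miyaoka, and S. Mori, {\it Rationally connected varieties}, J. Algebraic Geom. {\bf 1} (1992).

\bibitem[Mo]{Moser} J. Moser, {\it Proof of a generalized form of a fixed point theorem due to G. D. Birkhoff}, Lecture Notes in Math. {\bf 597}, Springer, 1977.

\bibitem[Ra]{Rademacher} H.-B. Rademacher, {\it On a generic property of geodesic flows}, Math. Ann. {\bf 298} (1994).

\bibitem[Ro]{Robinson} R. C. Robinson, {\it Generic properties of conservative systems}, Amer. J. Math. {\bf 92} (1970).

\bibitem[SaZ]{SalZ} D. Salamon and E. Zehnder, {\it Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. {\bf 45} (1992).

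\bibitem[Se]{Seidel} P. Seidel, {\it The equivariant pair-of-pants product in fixed point Floer cohomology}, Geom. Funct. Anal. {\bf 25} (2015).

\bibitem[SW]{SW} P. Seidel and N. Wilkins, {\it Covariant constancy of quantum Steenrod operations}, arXiv:2102.06432.

\bibitem[Sh]{Shelukhin} E. Shelukhin, {\it On the Hofer--Zehnder conjecture}, Ann. of Math. {\bf 195} (2022).

\bibitem[ShZ]{SZ} E. Shelukhin and J. Zhao, {\it The ${\mb Z}/(p)$-equivariant product-isomorphism in fixed point Floer cohomology}, J. Symplectic Geom. {\bf 19} (2021).

\bibitem[Su]{Sugimoto} Y. Sugimoto, {\it On the generic Conley conjecture}, arXiv:2102.02513.

\bibitem[Wi]{Wilkins} N. Wilkins, {\it Quantum Steenrod squares and the equivariant pair-of-pants in symplectic cohomology}, arXiv:1810.02738.

\end{thebibliography}

\end{document}
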